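\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Tverberg matchings, lenses, and obtuse angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an even set of points in $\rr^d$, we look for a perfect matching and a point from which all its edges are seen at a large angle. Pirahmad, Polyanskii, and Vasilevskii showed that a right angle is always possible, and raised the problem of finding the best angle $A_d$. We prove that $A_d>\pi/2$ in every dimension and that $A_d=\pi/2+1/d+O(d^{-7/6})$. The regular simplex with doubled vertices is therefore asymptotically the worst configuration.
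\end{abstract}

\maketitle

\section{Introduction}

In 2019, Huemer, P\'erez-Lantero, Seara, and Silveira proved that \textit{any $n$ red and $n$ blue points in the plane can be matched so that the disks having the edges as diameters share a point} \cite{HPSS}. Their theorem is a relative of Tverberg's theorem \cite{Tve}, with disks in the role of convex hulls. Sober\'on and Tang called a geometric graph a \emph{Tverberg graph} if the balls having its edges as diameters share a point, and they found Hamiltonian cycles and paths of this kind in the plane \cite{ST}. Pirahmad, Polyanskii, and Vasilevskii then showed that every even set in $\rr^d$ has a perfect matching that is a Tverberg graph \cite{PPV}. Further results, for matchings and trees of maximum length, appear in \cite{Ber,BP1,BP2}.

A point belongs to the ball $D(x,y)$ with diameter $xy$ when it sees this segment at an angle of at least $\pi/2$. This paper is about how much larger the angle can be made. For $\alpha\in[0,\pi]$, the \emph{$\alpha$-lens} of two points $x,y\in\rr^d$ is the set
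\[
\alpha(x,y)=\{x,y\}\cup\{q\in\rr^d\setminus\{x,y\}:\angle xqy\ge\alpha\}.
\]

\begin{definition}
For a set $S$ of an even number of points in $\rr^d$, let $A(S)$ be the largest $\alpha$ for which some perfect matching $M$ of $S$ satisfies
\[
\bigcap_{xy\in M}\alpha(x,y)\neq\emptyset .
\]
Let $A_d$ be the infimum of $A(S)$ over all such sets $S\subset\rr^d$.
\end{definition}

These constants were introduced among the open problems of \cite{PPV}.

\begin{problem}[Pirahmad, Polyanskii, Vasilevskii]\label{prob:main}
Find $A_d$.
\end{problem}

In the plane the answer is $A_2=2\pi/3$, which follows from a partition by three concurrent halving lines \cite{FM,DPT}. In higher dimensions, the results of \cite{PPV} give $A(S)>\pi/2$ for each individual set, but with no control on the difference. The resulting bound $A_d\ge\pi/2$ is the best one we have found in the literature. We solve Problem \ref{prob:main} asymptotically.

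\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $d\ge2$,
\[
\max\left\{\frac{1}{6d+6},\ \frac{1-Cd^{-1/6}}{d}\right\}\ \le\ -\cos A_d\ \le\ \frac1d .
\]
In particular, $A_d>\pi/2$ for every $d$, and
\[
A_d=\frac{\pi}{2}+\frac1d+O\big(d^{-7/6}\big).
\]
\end{theorem}

The lower bounds are the content of the theorem. The upper bound comes from a regular simplex with doubled vertices, an example used by Suri and by Fekete and Meijer to compare matchings with stars \cite{FM}. We do not determine the exact value of $A_d$ for a fixed $d\ge 3$.

The theorem also answers the version of the question in which we fix the number of points and leave the dimension free.

\begin{corollary}\label{cor:n}
Let $n\ge4$ be even. The infimum of $A(S)$ over all sets of $n$ points in Euclidean spaces of any dimension is $\pi/2+1/n+O(n^{-7/6})$.
\end{corollary}

\begin{proof}
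Any $n$ points lie in an affine space of dimension $n-1$, so the infimum is at least $A_{n-1}$. We check in Section \ref{sec:remarks} that the vertex set of a regular simplex with $n$ vertices has $A(S)\le\arccos(-1/(n-1))$.
\end{proof}

Our starting point is the method of Sober\'on and Tang \cite{ST}. They first pick a candidate for the common point and let it dictate the graph. If some edges are seen at too small an angle, these edges show where the candidate should move. In the plane, the graph is read from the cyclic order around the candidate. In $\rr^d$ we use the candidate $p$ to assign the cost
\[
\ip{x}{y}+\delta\,|x-p|\,|y-p|,\qquad \delta=-\cos\alpha,
\]
to each pair, and we take a perfect matching of least cost.

The difficulty is that this matching jumps when $p$ crosses a tie. We need a direction of motion that suits all the tied matchings at once, and the next result provides it.

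\begin{theorem}\label{thm:union}
Let $S$ be an even set of points in $\rr^d$. The union of all perfect matchings of $S$ that maximize the sum of the squared edge lengths is a Tverberg graph.
\end{theorem}

For any one of these matchings, the conclusion follows from the red--blue theorem in \cite{PPV}. The new information is that a single point serves all of them.

Section \ref{sec:notation} collects notation and tools. In Section \ref{sec:center} we prove Theorem \ref{thm:union} and use it to choose the matching. The lower bounds in Theorem \ref{thm:main} are proved in Section \ref{sec:main}. Section \ref{sec:remarks} contains the upper bound and two open problems.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $S$ is a nonempty finite set in $\rr^d$ of even cardinality. No general position assumption is needed. If $\delta\in[0,1)$ and $\alpha=\arccos(-\delta)$, then
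\begin{equation}\label{eq:lens}
q\in\alpha(x,y)\iff \ip{x-q}{y-q}+\delta\,|x-q|\,|y-q|\le0 .
\end{equation}
For a perfect matching $M$ of $S$ and any point $q$, we have
\begin{equation}\label{eq:squares}
\sum_{xy\in M}|x-y|^2=\sum_{x\in S}|x-q|^2-2\sum_{xy\in M}\ip{x-q}{y-q}.
\end{equation}
So the perfect matchings that maximize the sum of squared lengths are those that minimize $\sum\ip{x-q}{y-q}$, whatever the choice of $q$.

If $\omega$ is a function on the pairs of elements of a finite set $V$, and $U,W\subset V$ are disjoint, we write $\omega(U,W)$ for the sum of $\omega$ over the pairs with one element in $U$ and the other in $W$. Besides the theorems of Brouwer and Carath\'eodory, we use the description of the perfect matching polytope.

\begin{theorem}[Edmonds \cite{Edm}]\label{thm:edmonds}
Let $V$ be a set of even cardinality. A function $\xi$ on the unordered pairs of distinct elements of $V$ is a convex combination of indicator functions of perfect matchings if and only if
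\begin{itemize}
\item $\xi\ge0$,
\item $\xi(\{v\},V\setminus\{v\})=1$ for every $v\in V$, and
\item $\xi(U,V\setminus U)\ge1$ for every $U\subset V$ of odd cardinality.
\end{itemize}
\end{theorem}

All constants implied by the notation $O(\cdot)$ are absolute.

\section{Choosing the center and the matching}\label{sec:center}

To prove Theorem \ref{thm:union} we allow matchings that are not perfect, and we move the candidate toward the points they leave uncovered. The alternating path argument below is the one used for Gallai's lemma in matching theory \cite{LP}.

\begin{proof}[Proof of Theorem \ref{thm:union}]
Fix $\eps>0$. For any matching $N$ on $S$, possibly empty, let $Z(N)$ be the set of points that $N$ misses, and let
\[
c_q(N)=\sum_{xy\in N}\big(\ip{x-q}{y-q}-\eps\big).
\]
Fix a perfect matching $M$ that maximizes the sum of squared lengths, and put $g_N(q)=c_q(M)-c_q(N)$. Expanding the products gives
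\[
g_N(q)=g_N(0)-\sum_{x\in Z(N)}\ip{q}{x}+\frac{|Z(N)|}{2}\,|q|^2 .
\]
The function $\max_N g_N$ is continuous and tends to infinity with $|q|$, so it has a minimum. After a translation, we may assume that the minimum is attained at the origin. We call a matching \emph{cheapest} if it minimizes $c_0$ among all matchings, perfect or not.

We show that $M$ is cheapest. Suppose that it is not. By \eqref{eq:squares}, no perfect matching is cheapest, so every cheapest matching misses at least two points. The origin lies in the convex hull of the gradients $\nabla g_N(0)$ of the cheapest matchings $N$, since otherwise a small step in some direction would decrease $\max_N g_N$. Hence there is a probability distribution on the cheapest matchings such that, if $w_x$ denotes the probability that $x$ is missed, then
\begin{equation}\label{eq:missed}
\sum_{x\in S}w_x\,x=0 .
\end{equation}

Let $Z$ be the set of points missed by at least one cheapest matching. For $x,y\in Z$, write $x\sim y$ if $x=y$ or if no cheapest matching misses both points. We claim that this relation is transitive. Otherwise there are distinct points with $x\sim y\sim z$ and a cheapest matching $N$ that misses $x$ and $z$. This matching covers $y$. Take a cheapest matching $N'$ that misses $y$. The component of $y$ in the symmetric difference $N\triangle N'$ is a path $P$ that has $y$ as an end. The matchings $N\triangle P$ and $N'\triangle P$ have the same total cost as $N$ and $N'$, so both are cheapest. Now $N\triangle P$ misses $y$, and it misses every point of $Z(N)$ except possibly the other end of $P$. It therefore misses $y$ and one of $x,z$, contrary to $x\sim y\sim z$.

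Let $Z_1,\ldots,Z_k$ be the equivalence classes. Two points $x,y$ in different classes are missed by a common cheapest matching. Adding the edge $xy$ to it cannot lower its cost, so $\ip{x}{y}\ge\eps$. Put $W_i=\sum_{x\in Z_i}w_x$ and $y_i=\sum_{x\in Z_i}w_x\,x$. At least two of the numbers $W_i$ are positive, because a cheapest matching misses at least two points and these lie in different classes. By \eqref{eq:missed},
\[
0=\Big|\sum_i y_i\Big|^2\ge\sum_{i\neq j}\ip{y_i}{y_j}\ge\eps\sum_{i\ne j}W_iW_j>0 .
\]
This contradiction shows that $M$ is cheapest.

Every perfect matching that maximizes the sum of squared lengths has the same cost as $M$, so it is cheapest too. Deleting one of its edges cannot lower its cost, so $\ip{x}{y}\le\eps$ for each of its edges $xy$. We have shown that the closed balls $\{q:\ip{x-q}{y-q}\le\eps\}$, taken over all edges of all these matchings, share a point. Letting $\eps\to0$ and using compactness, we obtain the theorem.
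\end{proof}

Now fix $\delta\in(0,1)$. Given $p\in\rr^d$, we say that a perfect matching $M$ of $S$ is \emph{$p$-optimal} if it minimizes
\[
\sum_{xy\in M}\big(\ip{x}{y}+\delta\,|x-p|\,|y-p|\big)
\]
among perfect matchings. This property is preserved when $S$ and $p$ are translated or scaled together.

\begin{lemma}\label{lem:center}
There are a point $p\in\rr^d$, a real number $\eta$, and a $p$-optimal matching $M$ such that every edge $xy\in M$ satisfies
\begin{equation}\label{eq:center}
\ip{x-p}{y-p}+\delta\,\big(|x-p|-\eta\big)\big(|y-p|-\eta\big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\conv S$, and define
\[
\Phi_{xy}(p;q,\eta)=\ip{x-q}{y-q}+\delta\,\big(|x-p|-\eta\big)\big(|y-p|-\eta\big).
\]
This function is continuous, and it is convex in $(q,\eta)$.

Given $p\in K$, lift each $x\in S$ to $(x,\sqrt\delta\,|x-p|)\in\rr^{d+1}$. By \eqref{eq:squares}, the $p$-optimal matchings are those that maximize the sum of squared lengths in the lifted set. Theorem \ref{thm:union} gives a point $(q_p,\sqrt\delta\,\eta_p)$ in the diametral balls of all their lifted edges. In other words, $\Phi_{xy}(p;q_p,\eta_p)\le0$ for every edge $xy$ of every $p$-optimal matching. Replacing this point by its nearest point in the convex hull of the lifted set does not increase its distance to the center of any of the balls. We may therefore assume that $q_p\in K$ and $0\le\eta_p\le\operatorname{diam}S$.

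We make this choice continuous in the usual way. Fix $\eps>0$. Each $p_0\in K$ has a neighborhood in which every $p$-optimal matching is also $p_0$-optimal, and in which $\Phi_{xy}(p;q_{p_0},\eta_{p_0})<\eps$ for all edges of $p_0$-optimal matchings. Cover $K$ by finitely many of these neighborhoods and average the points $(q_{p_0},\eta_{p_0})$ with a subordinate partition of unity. We get a continuous map $p\mapsto(q(p),\eta(p))$ from $K$ to $K\times[0,\operatorname{diam}S]$. By convexity, $\Phi_{xy}(p;q(p),\eta(p))<\eps$ for all edges of all $p$-optimal matchings.

Brouwer's theorem gives a point $p\in K$ with $q(p)=p$. Choose a $p$-optimal matching $M$ for it. As $\eps\to0$, we may pass to a subsequence along which $M$ is constant and $p$ and $\eta(p)$ converge. The matching $M$ is optimal for the limit point, and \eqref{eq:center} holds there.
\end{proof}

\section{An even number of points in $\rr^d$}\label{sec:main}

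In this section we prove the lower bounds in Theorem \ref{thm:main}. Fix $0<\delta\le1/18$, let $\alpha=\arccos(-\delta)$, and let $p$, $\eta$, and $M$ be given by Lemma \ref{lem:center}. We assume that the $\alpha$-lenses of the edges of $M$ have no common point, and we deduce that $\delta$ must be large.

We keep $M$ fixed and move a second candidate $q$ toward the edges whose lenses miss it. For $xy\in M$, let $\varphi_{xy}(q)$ be the positive part of the expression in \eqref{eq:lens}. By our assumption, these functions never vanish simultaneously. Hence
\[
q\longmapsto \Big(\sum_{xy\in M}\varphi_{xy}(q)\Big)^{-1}\sum_{xy\in M}\varphi_{xy}(q)\,\frac{x+y}{2}
\]
is a continuous map from $\conv S$ to itself, and it has a fixed point. We take this point as the origin. It is a convex combination of midpoints of edges whose lenses miss it. By Carath\'eodory's theorem, at most $d+1$ such edges are needed.

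Let $V$ be the set of their endpoints, so that $|V|\le2d+2$. For $v\in V$, let $v^*$ be its partner in $M$, and put $r_v=|v|$. After scaling, we have positive weights $\mu_v=\mu_{v^*}$ such that
\begin{equation}\label{eq:balance}
\sum_{v\in V}\mu_v=1,\qquad \sum_{v\in V}\mu_v\,v=0,\qquad \sum_{v\in V}\mu_vr_v=1 .
\end{equation}
Moreover, $\ip{v}{v^*}>-\delta r_vr_{v^*}$ for each $v\in V$, and in particular $r_v>0$. From here on, sums run over $V$ unless we indicate otherwise. We write
\[
t=|p|,\qquad s_v=|v-p|,\qquad s=\sum_v\mu_vs_v,\qquad c(u,v)=\ip{u}{v}+\delta s_us_v .
\]
Since $M$ is $p$-optimal, its restriction to $V$ is a perfect matching of $V$ of least cost with respect to $c$.

We have $|s_v-r_v|\le t$, and so $s\le1+t$. We also have $s_vs_{v^*}\ge r_vr_{v^*}-t(r_v+r_{v^*})$. Indeed, the right side is negative if $r_v<t$ or $r_{v^*}<t$, and otherwise it is at most $(r_v-t)(r_{v^*}-t)$. It follows that
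\begin{equation}\label{eq:bad}
c(v,v^*)>-\delta t\,(r_v+r_{v^*})\qquad\text{for every }v\in V.
\end{equation}

The matching was chosen for the point $p$, and not for the origin. The first claim shows that these two points are close.

\begin{claim}\label{claim:close}
We have $1+4t+t^2<3$ and $t^2<3\delta$.
\end{claim}

\begin{proof}
Average \eqref{eq:center} over the edges $vv^*$ with the weights $\mu_v$. By \eqref{eq:balance}, we get
\[
\sum_v\mu_v\,c(v,v^*)+t^2+\delta(\eta^2-2\eta s)\le0 .
\]
The first term is greater than $-2\delta t$ by \eqref{eq:bad}, and $\eta^2-2\eta s\ge-s^2\ge-(1+t)^2$. Therefore
\[
t^2<\delta\,(1+4t+t^2).
\]
If $t\ge2/5$, then $1+4t+t^2<18t^2$, which is incompatible with $\delta\le1/18$. So $t<2/5$, and both inequalities follow.
\end{proof}

Next we exchange partners between two edges at a time. Averaging such exchanges against a balancing condition like \eqref{eq:balance} is also how the red--blue theorem of \cite{PPV} is proved.

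\begin{claim}\label{claim:spread}
We have $\sum_v(\mu_vr_v)^2<3\delta$. Consequently, $\delta>1/(6d+6)$.
\end{claim}

\begin{proof}
For $u,v\in V$, let
\[
\Delta(u,v)=c(u,v)+c(u^*,v^*)-c(u,u^*)-c(v,v^*).
\]
If $u\notin\{v,v^*\}$, then $\Delta(u,v)\ge0$ because $M$ has least cost. We also have $\Delta(v^*,v)=0$ and $\Delta(v,v)\ge r_v^2+r_{v^*}^2-2c(v,v^*)$. By \eqref{eq:balance},
\[
2\delta s^2-2\sum_v\mu_v\,c(v,v^*)=\sum_{u,v}\mu_u\mu_v\Delta(u,v)\ge2\sum_v\mu_v^2r_v^2-2\sum_v\mu_v^2\,c(v,v^*).
\]
Using \eqref{eq:bad} and Claim \ref{claim:close}, we obtain
\[
\sum_v(\mu_vr_v)^2\le\delta s^2-\sum_v\mu_v(1-\mu_v)\,c(v,v^*)\le\delta(1+t)^2+2\delta t<3\delta .
\]
The numbers $\mu_vr_v$ add up to $1$ and there are at most $2d+2$ of them. So the left side is at least $1/(2d+2)$.
\end{proof}

This is enough for the first lower bound. For the sharp constant we compare $M$ with a mixture of many matchings. We would like to use each pair $uv$ with a weight proportional to $\mu_u\mu_v(1-\cos\angle u0v)$, which favors wide angles. These weights need some corrections before Edmonds' theorem applies.

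Let $\eps=\delta^{1/6}$. We call $v\in V$ \emph{light} if $\mu_v\le\eps/20$, and \emph{heavy} otherwise. The points $v$ and $v^*$ are always of the same kind. Let $T$ be the set of light points with $r_v\ge\eps r_{v^*}$, and define
\[
\theta_v=\begin{cases}v/r_v&\text{if }v\in T,\\ 0&\text{if }v\notin T,\end{cases}
\qquad\qquad
\gamma_v=\sum_{u\ne v}\mu_u\ip{\theta_u}{\theta_v}.
\]
Put $f_v=\max\{0,\gamma_v-\gamma_{v^*}\}/(1-2\mu_v)$ if $v$ is light, and $f_v=0$ if $v$ is heavy. If $v$ is heavy, then $\gamma_v=\gamma_{v^*}=0$. So in both cases
\begin{equation}\label{eq:f}
(1-2\mu_v)f_v=\max\{0,\gamma_v-\gamma_{v^*}\}.
\end{equation}
Since $|\gamma_v|\le1$, we have $0\le f_v\le3$. Finally, for all $u,v\in V$, including $u=v$, let
\[
k(u,v)=1+\eps-\ip{\theta_u}{\theta_v}+f_u+f_v .
\]
Notice that $\eps\le k(u,v)\le9$.

\begin{claim}\label{claim:mixture}
We have $\displaystyle\sum_{u,v}\mu_u\mu_v\,k(u,v)\,c(u,v)\ge-18\delta t$.
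\end{claim}

\begin{proof}
For $u\ne v$, put $\omega(uv)=\mu_u\mu_vk(u,v)$. Let $\nu_v=\omega(\{v\},V\setminus\{v\})$, so that $0\le\nu_v\le9\mu_v$. With $F=\sum_u\mu_uf_u$, identity \eqref{eq:f} gives
\begin{align*}
\nu_v&=\mu_v\big[(1+\eps)(1-\mu_v)-\gamma_v+(1-2\mu_v)f_v+F\big]\\
&=\mu_v\big[(1+\eps)(1-\mu_v)-\min\{\gamma_v,\gamma_{v^*}\}+F\big].
\end{align*}
Hence $\nu_v=\nu_{v^*}$.

Now let $U\subset V$ be a set such that exactly one edge $bb^*$ of $M$ joins $U$ to $W=V\setminus U$, with $b\in U$. We show that
\begin{equation}\label{eq:cut}
\omega(U,W)\ge\nu_b .
\end{equation}
As $\nu_b=\nu_{b^*}$, this statement is symmetric in $U$ and $W$, and we may assume that $\sum_{u\in W}\mu_u\ge1/2$. We have
\[
\omega(U,W)-\nu_b=\sum_{v\in U\setminus\{b\}}\big(\omega(\{v\},W)-\omega(vb)\big).
\]
If $b$ is heavy, then $\omega(vb)=\omega(vb^*)$ and $b^*\in W$. If $b$ is light, then
\[
\omega(vb)\le9\mu_v\cdot\frac{\eps}{20}\le\frac{\eps\mu_v}{2}\le\omega(\{v\},W).
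\]
In both cases every term of the sum is nonnegative, which proves \eqref{eq:cut}.

For a small $\lambda>0$, define a function $\xi$ on the pairs of $V$ by
\[
\xi(uv)=\begin{cases}1-\lambda\nu_v+\lambda\,\omega(uv)&\text{if }u=v^*,\\ \lambda\,\omega(uv)&\text{otherwise.}\end{cases}
\]
It is nonnegative, and its values on the pairs containing any given point add up to $1$. A set $U$ of odd cardinality is joined to its complement by an odd number of edges of $M$. If this number is one, then $\xi(U,V\setminus U)\ge1$ by \eqref{eq:cut}. If it is three or more, the same inequality holds because $\lambda$ is small.

By Theorem \ref{thm:edmonds}, $\xi$ is a convex combination of perfect matchings of $V$. Its cost is therefore at least the cost of $M$ on $V$. Counting each pair in both orders and using \eqref{eq:bad}, we get
\[
\sum_{u\ne v}\mu_u\mu_v\,k(u,v)\,c(u,v)\ge\sum_v\nu_v\,c(v,v^*)\ge-9\delta t\sum_v\mu_v(r_v+r_{v^*})=-18\delta t .
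\]
The terms with $u=v$ are nonnegative, so we may add them to the left side.
\end{proof}

The dimension enters the last claim through the inequality $(\tr B)^2\le d\,\tr(B^2)$ for symmetric $d\times d$ matrices, as it does in the Welch bound \cite{Wel}.

\begin{claim}\label{claim:sharp}
There is an absolute constant $C_0>0$ such that $d\delta\ge1-C_0\delta^{1/6}$.
\end{claim}

\begin{proof}
Consider the positive semidefinite matrix
\[
B=\sum_{v\in T}\mu_vr_v\,\theta_v\theta_v^{\mathsf T}=\sum_v\mu_v\,v\,\theta_v^{\mathsf T},
\]
and let $\Gamma=\sum_v\mu_vr_vf_v$. We evaluate the two parts of the sum in Claim \ref{claim:mixture}. Since $\sum\mu_vv=0$, the terms $1+\eps$, $f_u$, and $f_v$ contribute nothing to the first part, and
\[
\sum_{u,v}\mu_u\mu_v\,k(u,v)\ip{u}{v}=-\sum_{u,v}\mu_u\mu_v\ip{\theta_u}{\theta_v}\ip{u}{v}=-\tr(B^2).
\]
For the second part,
\begin{align*}
\sum_{u,v}\mu_u\mu_v\,k(u,v)\,s_us_v&=(1+\eps)s^2-\Big|\sum_v\mu_vs_v\theta_v\Big|^2+2s\sum_v\mu_vs_vf_v\\
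&\le(1+\eps)(1+t)^2+2(1+t)(\Gamma+3t).
\end{align*}
Claim \ref{claim:close} gives $t=O(\eps^3)$, so Claim \ref{claim:mixture} implies
\begin{equation}\label{eq:frob}
\tr(B^2)\le\delta\,\big(1+O(\eps)+O(\Gamma)\big).
\end{equation}

We first use the trivial bound $\Gamma\le3$. It shows that $\tr(B^2)=O(\delta)$, so every eigenvalue of $B$ is $O(\eps^3)$. This allows us to improve the bound on $\Gamma$. Let $\theta=\sum_v\mu_v\theta_v$, a vector of norm at most $1$. We have $\gamma_v=0$ for $v\notin T$, and $\gamma_v=\ip{\theta_v}{\theta}-\mu_v$ for $v\in T$. Since $f_v\le2(|\gamma_v|+|\gamma_{v^*}|)$ and $\sum_v\mu_v(r_v+r_{v^*})=2$,
\[
\Gamma\le2\sum_{v\in T}\mu_v(r_v+r_{v^*})\,|\gamma_v|\le4\eps+2\sum_{v\in T}\mu_v(r_v+r_{v^*})\,|\ip{\theta_v}{\theta}| .
\]
For $v\in T$ we have $r_v+r_{v^*}\le2r_v/\eps$. By the Cauchy--Schwarz inequality, the last sum is at most
\[
\Big(2\sum_{v\in T}\mu_v(r_v+r_{v^*})\ip{\theta_v}{\theta}^2\Big)^{1/2}\le\Big(\frac4\eps\,\theta^{\mathsf T}B\,\theta\Big)^{1/2}=O(\eps).
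\]
Thus $\Gamma=O(\eps)$, and \eqref{eq:frob} becomes $\tr(B^2)\le\delta(1+O(\eps))$.

It remains to estimate $\tr B=1-\sum_{v\notin T}\mu_vr_v$. The points with $r_v<\eps r_{v^*}$ contribute at most $\eps\sum_v\mu_vr_{v^*}=\eps$ to this sum. There are fewer than $20/\eps$ heavy points. By Claim \ref{claim:spread} and the Cauchy--Schwarz inequality, they contribute at most $(60\delta/\eps)^{1/2}=O(\eps)$. Therefore $\tr B\ge1-O(\eps)$, and
\[
1-O(\eps)\le(\tr B)^2\le d\,\tr(B^2)\le d\delta\,(1+O(\eps)).
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
The number $\delta=1/(6d+6)$ is at most $1/18$, and it violates Claim \ref{claim:spread}. So for this value the lenses of $M$ do share a point.

Now let $C=\max\{C_0,2\}$ and $\delta=(1-Cd^{-1/6})/d$. If $\delta\le0$, the second bound follows from the first. Otherwise $d>64$ and $\delta<1/d<1/18$. If the lenses of $M$ had no common point, Claim \ref{claim:sharp} would give
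\[
d\delta\ge1-C\delta^{1/6}>1-Cd^{-1/6}=d\delta,
\]
which is impossible.
\end{proof}

\section{The upper bound and remarks}\label{sec:remarks}

The computation for the simplex is short, and we include it for completeness.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $a_0,\ldots,a_d$ be the vertices of a regular simplex inscribed in the unit sphere. Its edges have length $\ell=\sqrt{2(d+1)/d}$. For every point $q$,
\[
\sum_i|a_i-q|\ge\sum_i\ip{a_i-q}{a_i}=d+1 .
\]
Form $S$ by placing $m$ distinct points within distance $\eps$ of each vertex, where $n=m(d+1)$ is even. Let $\alpha=\arccos(-\delta)$ with $0\le\delta<1$, and suppose that $q$ lies in the $\alpha$-lenses of all edges of a perfect matching. By \eqref{eq:lens}, each edge $xy$ satisfies
\[
|x-y|^2\ge|x-q|^2+|y-q|^2+2\delta|x-q||y-q|\ge\frac{1+\delta}{2}\big(|x-q|+|y-q|\big)^2 .
\]
Taking square roots and adding over the edges, we get
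\[
\frac n2\,(\ell+2\eps)\ge\sqrt{\frac{1+\delta}{2}}\;n\,(1-\eps).
\]
If this holds for arbitrarily small $\eps$, then $\delta\le1/d$. The case $m=2$ gives $A_d\le\arccos(-1/d)$. The case $m=1$, $\eps=0$, $d=n-1$ gives the bound used in Corollary \ref{cor:n}.
\end{proof}

The term $\delta|x-p||y-p|$ cannot be dropped from the cost. Consider the points $x=(1,0)$ and $y=(-\eps,1)$, together with two points $a,b$ within distance $\eps^2$ of the origin. For small $\eps$, the only perfect matching that maximizes the sum of squared lengths is $\{xy,ab\}$. Every point of $D(a,b)$ sees $xy$ at an angle of $\pi/2+O(\eps)$, so this matching gives no uniform gain.

There is also no red--blue version of Theorem \ref{thm:main}. If the vertices of a square are colored alternately, each red--blue matching consists of two opposite sides, and their $\alpha$-lenses are disjoint for every $\alpha>\pi/2$.

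Our error term comes from the distance between the two candidates and from the corrections needed to apply Edmonds' theorem. We do not know whether it is necessary.

\begin{problem}
Is $A_d=\arccos(-1/d)$ for all sufficiently large $d$?
\end{problem}

Once the point $p$ of Lemma \ref{lem:center} is known, what remains is a weighted matching problem and a convex feasibility problem. The point $p$ itself comes from Brouwer's theorem, which suggests a second question.

\begin{problem}
Is there an algorithm, polynomial in $|S|$ and $d$, that finds a perfect matching of $S$ and a point that sees all its edges at an angle of at least $\pi/2+(1-o(1))/d$?
\end{problem}

\end{document}
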